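# Computing Lewis Weights with Logarithmically Many Leverage Score Computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm that, for $A\in\mathbb R^{m\times n}$ and any $p>2$, finds $\epsilon$-approximate $\ell_p$ Lewis weights using $O(\log(mp/\epsilon))$ leverage score computations and $O(p\log(mp/\epsilon))$ linear solves, each with one right-hand side. Fazel, Lee, Padmanabhan and Sidford used $O(p^3\log(mp/\epsilon))$ leverage score computations, and the best published bound is $O(p\log(mp/\epsilon))$. Our runtime, solves included, is $\widetilde O(mn^2+pmn)$, or $\widetilde O(mn^{\omega-1}+pmn)$ with fast matrix multiplication. For $p$ up to a power of $n$, this matches the cost of one dense leverage score computation up to logarithmic factors. For larger $p$ we obtain runtimes $\widetilde O(mn^2+\sqrt p\,mn^{3/2})$ and $\widetilde O(mn^2+\min\{m,n^2\}^{5/2})$. The last bound is polylogarithmic in $p$.

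## 1 Introduction to Lewis Weights

This paper asks how much more it costs to compute the Lewis weights of a matrix than to compute its leverage scores.

**Definition 1** ([Lew78, CP15]). Let $A\in\mathbb R^{m\times n}$ have rank $n$ and nonzero rows $a_1,\dots,a_m$. Its $\ell_p$ Lewis weights form the unique vector $\ell\in\mathbb R^m_{>0}$ with
$$\ell_i^{2/p}=a_i^\top\big(A^\top\operatorname{Diag}(\ell)^{1-2/p}A\big)^{-1}a_i\qquad\text{for all }i.$$

**Motivation.** At $p=2$ these are the leverage scores. For other $p$ they give sampling probabilities for $\ell_p$ subspace embeddings [CP15], and for $p=\Theta(\log m)$ they define a nearly optimal self-concordant barrier [LS19]. As $p\to\infty$, the associated ellipsoid tends to the John ellipsoid. The dependence of the runtime on $p$ therefore matters.

**Our Goal.** Given $p>2$ and $\epsilon\in(0,1)$, we seek *$\epsilon$-approximate Lewis weights*, meaning a vector $\hat\ell$ with $(1-\epsilon)\ell\le\hat\ell\le(1+\epsilon)\ell$. The cost should be polylogarithmic in $1/\epsilon$.

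We use two primitives, each for a positive diagonal matrix $W$. A *leverage score computation* returns all leverage scores of $W^{1/2}A$. A *linear solve* applies $(A^\top WA)^{-1}$ to one vector. The standard implementation of the first primitive amounts to $n$ calls to the second.

**Prior Results.** For fixed $p<4$, Cohen and Peng [CP15] use logarithmically many leverage score computations. For $p\ge4$, Fazel, Lee, Padmanabhan and Sidford [FLPS22] use $O(p^3\log(mp/\epsilon))$ of them, and they also give a sequential method with runtime $O(pmn^2\log(mp/\epsilon))$. Gribling, Sidford and Zhang [GSZ26] lowered the count to $O(p^2\log(m/\epsilon))$. Padmanabhan [Pad26] then proved that the fixed-point iteration of Lee [Lee16] needs only $O(p\log(mp/\epsilon))$. That paper reports an independent proof by Li Chen. Each of these bounds multiplies the cost of a leverage score computation by a power of $p$.

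### 1.1 Our Contribution

We show that the power of $p$ need only multiply the cost of a matrix–vector product. Throughout, $\widetilde O$ hides powers of $\log(mp/\epsilon)$. Our algorithms work in exact real arithmetic and succeed with probability at least $0.9$. Coordinatewise medians of independent runs raise this probability.

**Theorem 1 (Main Theorem).** *For every $p>2$, we can compute $\epsilon$-approximate Lewis weights with $O(\log(mp/\epsilon))$ leverage score computations and $O(p\log(mp/\epsilon))$ linear solves. The total runtime, including the solves, is*
$$O\big(mn^2\log(mp/\epsilon)+p\,(\operatorname{nnz}(A)+n^2)\log^2(mp/\epsilon)\big).$$

Let $\omega\in(2,3]$ be any constant such that $n\times n$ matrices can be multiplied in time $O(n^\omega)$.

**Theorem 2 (Fast Matrix Multiplication).** *For every $p>2$, we can compute $\epsilon$-approximate Lewis weights in time $\widetilde O(mn^{\omega-1}+pmn)$.*

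Two further algorithms, both built on the first, handle $p>n$.

**Theorem 3 (Accelerated Algorithm).** *For every $p>2$, we can compute $\epsilon$-approximate Lewis weights in time $\widetilde O\big(mn^2(1+\sqrt{p/n})\big)$, without fast matrix multiplication.*

**Theorem 4 (Polylogarithmic Dependence on $p$).** *For every $p>2$, we can compute $\epsilon$-approximate Lewis weights in time $\widetilde O(mn^2+\min\{m,n^2\}^{5/2})$, using fast matrix multiplication.*

| Source | Leverage score computations | Total runtime |
|---|---|---|
| [FLPS22] | $O(p^3\log(mp/\epsilon))$ | $\widetilde O(p^3mn^{\omega-1})$ |
| [GSZ26] | $O(p^2\log(m/\epsilon))$ | $\widetilde O(p^2mn^{\omega-1})$ |
| [Pad26] | $O(p\log(mp/\epsilon))$ | $\widetilde O(pmn^{\omega-1})$ |
| Theorem 1 | $O(\log(mp/\epsilon))$ | $\widetilde O(mn^2+p(\operatorname{nnz}(A)+n^2))$ |
| Theorem 2 | $\widetilde O(1)$ | $\widetilde O(mn^{\omega-1}+pmn)$ |
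| Theorem 3 | $\widetilde O(1+\sqrt{p/n})$ | $\widetilde O(mn^2+\sqrt p\,mn^{3/2})$ |
| Theorem 4 | $\widetilde O(1)$ | $\widetilde O(mn^2+\min\{m,n^2\}^{5/2})$ |

*Table 1: Bounds for $p\ge4$. The earlier algorithms are deterministic. Ours also use linear solves, and Theorem 4 uses linear programs. The last column includes all of this work.*

**Remark 1.** Theorems 3 and 4 give runtime $\widetilde O(mn^2)$ whenever $p\le n$, or $m\le n^{4/3}$, or $m\ge n^3$. We do not obtain $\widetilde O(mn^2)$ in the remaining range. There the two theorems still give $\widetilde O(p^{1/3}mn^2)$, because $\min\{m,n^2\}^{5/2}\le mn^3$ and $\min\{\sqrt{p/n},n\}\le p^{1/3}$.

We claim no improvement in parallel depth. As [FLPS22] point out, depth polylogarithmic in $p$ would give polylogarithmic depth for linear programming.

### 1.2 Overview of Approach

The iteration studied in [Pad26] replaces each weight by the $(1-2/p)$-th power of its leverage score. One could estimate the scores by random projection [SS11]. However, relative error $\delta$ then costs about $\delta^{-2}$ solves, which rules out high precision.

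**Our Approach.** We compute exact scores only at an occasional *anchor* $u$. At the current point $w$, we estimate the ratio of each score to its value at $u$, using a constant number of correlated Gaussian vectors. The estimate is positive and unbiased, and its logarithm has a small bias when the correlation is high.

The key fact is Lemma 4. Each exact step decreases a Kullback–Leibler (KL) potential by a surplus $\Phi(w)\ge0$, in addition to contracting it. The same function $\Phi$ controls the loss of correlation. So the surplus pays for the noise, even far from the optimum, and no rounding condition is needed.

The surplus also pays for the solves. Conjugate gradients, preconditioned by the anchor, takes $\widetilde O(1+\Phi(w)+\Phi(u))$ iterations, and the surpluses sum to $\widetilde O(n)$ over the entire run.

### 1.3 Applications and Related Work

**Sources of the techniques.** The KL contraction of the exact iteration is due to [Pad26] and Chen, and Lemma 5 is a noisy extension of it. Weights defined by general scalar functions appear in [CP15, JLLS24].

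Anchors come from SVRG [JZ13]. We refresh them at random as in [KHR20], at a decreasing rate as in [AY16]. Known norms were used to sharpen random projections in [LHC06]. Woodruff and Yasuda [WY25] postpone accurate leverage score computations for the John ellipsoid, with a runtime polynomial in $1/\epsilon$.

Lemma 7 treats outlying eigenvalues as in [AL86]. Section 5 follows the idea of accelerating an inner solver [LMH15]. Section 6 combines iterative refinement [AKPS19] with piecewise linear approximation [HS90].

**John ellipsoid.** Here the task is to find $w\ge0$ with $\sum_iw_i=n$ and $a_i^\top(A^\top WA)^{-1}a_i\le1+\epsilon$ for all $i$. Known runtimes include $\widetilde O(mn^2/\epsilon)$ [CCLY19] and $\widetilde O(m^{3.5})$ [Kha96]. The high-accuracy bounds of [LYJ+26] depend on the instance.

**Corollary 1.** *This task can be solved in time $\widetilde O(mn^2+mn^{3/2}\epsilon^{-1/2})$, and also in time $\widetilde O(mn^2+\min\{m,n^2\}^{5/2})$.*

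The proof is in Appendix A.

### 1.4 Notation and Preliminaries

For $w\in\mathbb R^m$, put $W=\operatorname{Diag}(w)$ and $M(w)=A^\top WA$. For $w>0$, put
$$\tau_i(w)=a_i^\top M(w)^{-1}a_i,\qquad\sigma_i(w)=w_i\tau_i(w).$$
The leverage scores $\sigma_i(w)$ lie in $(0,1]$ and sum to $n$. Scalar functions act on vectors coordinatewise. We write $X\approx_\delta Y$ for $e^{-\delta}Y\preceq X\preceq e^\delta Y$, and likewise for vectors. We set $[x]_b=\min\{1,\max\{b,x\}\}$.

An invertible change of basis in $\mathbb R^n$ preserves $\tau$ and $\sigma$. To *normalize at $w$* is to choose a basis in which $M(w)=I$. This costs $O(mn^{\omega-1})$.

For an *exponent* $r\in(0,p/2-1]$, we use the convex objective of [FLPS22]:
$$F_r(w)=-\ln\det M(w)+\psi_r(w),\qquad\psi_r(w)=\frac r{r+1}\sum_iw_i^{1+1/r}.$$
Its gradient is $w^{1/r}-\tau(w)$. Let $w_r^*$ be its minimizer, $M_r^*=M(w_r^*)$, and $\Gamma_r(w)=F_r(w)-F_r(w_r^*)$. We omit $r$ when it is clear. We have $w^*=\tau(w^*)^r$, and $\sigma(w^*)=\tau(w^*)^{r+1}$ is the vector of $\ell_{2r+2}$ Lewis weights. With Hölder's inequality, this gives
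$$w^*\le1,\qquad\tau(w^*)\le1,\qquad\sum_iw_i^*\le nm^{1/r}.\tag{1}$$

Let $\xi(x)=x-1-\ln x$. For $X,Y\succ0$, let $D(X,Y)$ be the sum of $\xi$ over the eigenvalues of $Y^{-1}X$. It is convex in $X$. We use the elementary inequalities
$$\xi(e^s)\ge\tfrac13\min\{s^2,|s|\},\qquad\xi(e^s)\ge|s|-1,\qquad\xi(x^\beta)\le\beta\,\xi(x)\quad(0\le\beta\le1).\tag{2}$$

Fix a sufficiently large absolute constant $C$, and set
$$\eta=\epsilon/p^2,\qquad\nu=(\epsilon/(mp))^C,\qquad L=\ln(1/\nu),\qquad\lambda=\ln(em).$$
Then $1/\nu$ exceeds each fixed polynomial in $m,p,1/\epsilon,L$ that occurs below. To *solve exponent $r$* is to find a matrix $X\approx_\eta M_r^*$. The next lemma is proved in Appendix A.

**Lemma 1 (From the Objective to Lewis Weights).**

(a) *If $D(X,Y)\le\delta^2/3$ with $\delta\le1$, then $X\approx_\delta Y$.*

(b) *$D(M(w),M^*)\le\Gamma(w)$ for all $w>0$.*

(c) *$\Gamma([w^*]_\nu)\le m\nu$.*

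(d) *If $X$ solves exponent $p/2-1$, then the numbers $(a_i^\top X^{-1}a_i)^{p/2}$ are $\epsilon$-approximate Lewis weights.*

Powers, logarithms and Gaussian samples have unit cost. Each randomized subroutine below fails with probability $O(\nu)$, and the total failure probability is below $0.01$. We bound the expected cost incurred before the first failure. Markov's inequality then gives the theorems as stated.

## 2 Our Algorithm

The later sections need a slightly more general fixed-point problem.

**Definition 2.** A *response* with floor $b\in[\nu,1]^m$ and elasticity $q\in(0,p]$ is a family of nondecreasing functions $h_i:(0,\infty)\to[b_i,1]$ such that $h_i(st)\le s^qh_i(t)$ for all $s\ge1$ and $t>0$. A *fixed point* is a vector $\bar w$ with $\bar w_i=h_i(\tau_i(\bar w))$ for all $i$.

The map $t\mapsto th_i(t)$ is an increasing bijection of $(0,\infty)$, so we can define $g_i$ by $g_i(th_i(t))=h_i(t)$. A fixed point then satisfies $\bar w=g(\sigma(\bar w))$. The basic example is
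$$h_i(t)=[t^r]_{b_i},\qquad g_i(v)=[v^{r/(r+1)}]_{b_i}.\tag{3}$$
It has elasticity $r$. By the optimality conditions, the minimizer of $F_r$ over $\prod_i[b_i,1]$ is a fixed point.

> **Algorithm 1: Anchored fixed-point iteration**
>
> *Input:* $A$, and a response with floor $b$ and elasticity $q$.
>
> Set $R=q+7$, $T=\lceil24RL\rceil$ and $w^{(1)}=b$. For $t=1,\dots,T$:
>
> 1. Let $s_t=\min\{(t+1)/2,R\}$. With probability $1/s_t$, set $u^{(t)}=w^{(t)}$ and compute $\tau(u^{(t)})$ exactly. Otherwise set $u^{(t)}=u^{(t-1)}$.
> 2. Let $v=\mathrm{Estimate}(w^{(t)},u^{(t)})$.
> 3. Choose any $w^{(t+1)}\in\prod_i[b_i,1]$ with $w^{(t+1)}\approx_{\nu^7}g(v)$.
>
> Return $w^{(T+1)}$.

> **Algorithm 2: $\mathrm{Estimate}(w,u)$**
>
> Write $M=M(w)$, $N=M(u)$ and $U=\operatorname{Diag}(u)$.
>
> 1. For $j=1,\dots,20$, draw independent standard Gaussians $\gamma_j,\gamma_j'\in\mathbb R^m$. Set $f_j=A^\top W^{1/2}\gamma_j$ and $c_j=N^{-1}A^\top U^{1/2}\gamma'_j$.
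> 2. Compute $x_j=M^{-1}f_j$ and $x_j'=(M+N)^{-1}\big(2f_j+(N-M)c_j\big)$.
> 3. For each $i$, form $Y_i=(a_i^\top x_j)_j$ and $Z_i=(a_i^\top x_j')_j$ in $\mathbb R^{20}$. Let $S_i$ be the squared sine of the angle between them.
>
> Return $v_i=w_i\,\tau_i(u)\,\dfrac{\|Y_i\|^2}{\|Z_i\|^2}\Big(1-\dfrac2{19}S_i\Big)$ for each $i$.

A call to Estimate uses 60 linear solves and $O(\operatorname{nnz}(A))$ other operations. It never forms $M$.

For the rest of this section, fix a fixed point $\bar w$, and write $\bar M=M(\bar w)$ and $\bar\sigma=\sigma(\bar w)$.

**Lemma 2 (Complexity of Algorithm 1).** *With probability at least $1-\nu$, we have $M(w^{(T+1)})\approx_\nu\bar M$. The expected number of leverage score computations is $O(L)$. Moreover,*
$$\mathbb E\sum_{t=1}^T\Delta_t=O(nL),\qquad\text{where }\Delta_t=D(M(w^{(t)}),\bar M)+D(M(u^{(t)}),\bar M).$$

We analyze the estimator first, then a single step, and then the whole run.

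### 2.1 Analysis of Estimate

**Lemma 3 (Bias of the Estimator).** *Let $\rho_i=\tau_i\big(\tfrac{w+u}2\big)\big/\sqrt{\tau_i(w)\tau_i(u)}$. The output of $\mathrm{Estimate}(w,u)$ is almost surely positive, and*
$$\mathbb E\,v_i=\sigma_i(w),\qquad\mathbb E\ln\frac{\sigma_i(w)}{v_i}\le\frac{1-\rho_i^2}8.$$

*Proof.* The vectors $f_j$ and $c_j$ are independent centered Gaussians with covariances $M$ and $N^{-1}$. So $x_j$ has covariance $M^{-1}$. The identity
$$4M+(N-M)N^{-1}(N-M)=(M+N)N^{-1}(M+N)$$
shows that $x'_j$ has covariance $N^{-1}$. Also $\mathbb E[x_j'x_j^\top]=2(M+N)^{-1}$.

Fix $i$, and drop it from $\rho_i$ and $S_i$. The vectors $y=Y_i/\sqrt{\tau_i(w)}$ and $z=Z_i/\sqrt{\tau_i(u)}$ are standard Gaussians in $\mathbb R^{20}$ with coordinatewise correlation $\rho$. Thus $y=\rho z+\sqrt{1-\rho^2}\,\zeta$, where $\zeta$ is standard and independent of $z$. We have
$$\frac{v_i}{\sigma_i(w)}=\frac{\|y\|^2}{\|z\|^2}\Big(1-\frac2{19}S\Big).\tag{4}$$
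The quantity $S\|y\|^2$ is the squared length of the part of $y$ orthogonal to $z$. Hence
$$\mathbb E\big[\|y\|^2\mid z\big]=\rho^2\|z\|^2+20(1-\rho^2),\qquad\mathbb E\big[S\|y\|^2\mid z\big]=19(1-\rho^2).$$
Since $\mathbb E\|z\|^{-2}=1/18$, the mean of (4) is $\rho^2+(20-2)(1-\rho^2)/18=1$.

The pair $(y,z)$ is exchangeable. Therefore $\mathbb E\ln(\|y\|^2/\|z\|^2)=0$, and the AM–GM inequality gives
$$\mathbb ES\le\frac12\,\mathbb E\Big[S\frac{\|y\|^2}{\|z\|^2}+S\frac{\|z\|^2}{\|y\|^2}\Big]=\frac{19}{18}(1-\rho^2).$$
To finish, use $-\ln(1-\frac2{19}S)\le\frac2{17}S$ and $\frac2{17}\cdot\frac{19}{18}<\frac18$. ∎

### 2.2 Progress in One Step

Define the potential and the surplus by
$$K(w)=\sum_i\bar\sigma_i\,\xi\Big(\frac{w_i}{\bar w_i}\Big),\qquad\Phi(w)=\sum_i\bar\sigma_i\Big(\ln\frac{\tau_i(w)}{\tau_i(\bar w)}+\frac{w_i}{\bar w_i}-1\Big).$$
Subtracting gives
$$K(w)-\Phi(w)=\sum_i\bar\sigma_i\ln\frac{\bar\sigma_i}{\sigma_i(w)}.\tag{5}$$

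**Lemma 4 (The Surplus Controls the Noise).** *For all $w,u>0$, with $\rho_i$ as in Lemma 3,*
$$0\le D(M(w),\bar M)\le\Phi(w)\le K(w),\qquad\sum_i\bar\sigma_i(1-\rho_i^2)\le\Phi(w)+\Phi(u).$$

*Proof.* Both $\bar\sigma$ and $\sigma(w)$ sum to $n$. So (5) is nonnegative, which gives $\Phi\le K$.

Normalize at $\bar w$, and put $M=M(w)$ and $e_i=a_i/\|a_i\|$. Then $\sum_i\bar\sigma_ie_ie_i^\top=I$ and $\sum_i\bar\sigma_iw_i/\bar w_i=\operatorname{tr}M$. By Jensen's inequality,
$$\ln\frac{\tau_i(w)}{\tau_i(\bar w)}=\ln(e_i^\top M^{-1}e_i)\ge-e_i^\top(\ln M)e_i.$$
Summing with weights $\bar\sigma_i$ gives $\Phi(w)\ge-\ln\det M+\operatorname{tr}M-n=D(M,I)$.

Finally, $1-\rho_i^2\le-\ln\rho_i^2$. The affine terms of $\Phi$ cancel in a second difference, so
$$-\sum_i\bar\sigma_i\ln\rho_i^2=\Phi(w)+\Phi(u)-2\Phi\big(\tfrac{w+u}2\big)\le\Phi(w)+\Phi(u).\qquad∎$$

**Lemma 5 (Expected Progress).** *If $v=\mathrm{Estimate}(w,u)$, then*
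$$\mathbb E\,K(g(v))\le\Big(1-\frac1R\Big)K(w)-\frac34\Phi(w)+\frac18\Phi(u).$$

*Proof.* For any $t,t'>0$, we have $h_i(t)/h_i(t')=(t/t')^a$ for some $a\in[0,q]$. This ratio equals $\big(th_i(t)/(t'h_i(t'))\big)^{a/(a+1)}$. Since $\bar w_i=g_i(\bar\sigma_i)$, it follows that
$$g_i(v_i)/\bar w_i=(v_i/\bar\sigma_i)^{\beta_i}\quad\text{for some }0\le\beta_i\le\frac q{q+1}\le1-\frac1R.$$
By (2), $K(g(v))\le(1-1/R)\sum_i\bar\sigma_i\xi(v_i/\bar\sigma_i)$.

Lemma 3 gives $\mathbb E\sum_iv_i=n$. Using (5), and then Lemmas 3 and 4,
$$\mathbb E\sum_i\bar\sigma_i\xi\Big(\frac{v_i}{\bar\sigma_i}\Big)=K(w)-\Phi(w)+\sum_i\bar\sigma_i\,\mathbb E\ln\frac{\sigma_i(w)}{v_i}\le K(w)-\frac78\Phi(w)+\frac18\Phi(u).$$
Multiply by $1-1/R$, which lies in $[6/7,1]$. ∎

### 2.3 Iteration Complexity

*Proof of Lemma 2.* Put $\kappa_t=\mathbb EK(w^{(t)})$, $\phi_t=\mathbb E\Phi(w^{(t)})$ and $\chi_t=\mathbb E\Phi(u^{(t)})$, with $\chi_0=0$. On $[\nu,1]^m$ we have $|\partial K/\partial\ln w_i|\le\bar\sigma_i/\nu$. So the tolerance in step 3 changes $K$ by at most $n\nu^6\le\nu^5$. Lemma 5 and the anchor rule give
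$$\kappa_{t+1}\le(1-1/R)\kappa_t-\tfrac34\phi_t+\tfrac18\chi_t+\nu^5,\qquad s_t\chi_t=\phi_t+(s_t-1)\chi_{t-1}.$$
Let $V_t=\kappa_t+\frac12(s_t-1)\chi_{t-1}$. Since $s_{t+1}-1\le s_t-\frac12$, these two relations imply
$$V_{t+1}\le V_t-\kappa_t/R-\tfrac14\phi_t-\tfrac18\chi_t+\nu^5.\tag{6}$$
Also $V_1=K(b)\le nL$, because $\nu\le b_i/\bar w_i\le1$. Summing (6) gives $\sum_t(\phi_t+\chi_t)\le8(nL+T\nu^5)$. By Lemma 4, this proves the bound on $\sum_t\Delta_t$.

Next, $\chi_t\ge(s_t-1)\chi_{t-1}/R$, so (6) yields $V_{t+1}\le(1-\frac1{4R})V_t+\nu^5$. Hence
$$\kappa_{T+1}\le\nu^6nL+4R\nu^5\le2\nu^4.$$
By Markov's inequality, $K(w^{(T+1)})\le\nu^2/3$ except with probability $6\nu^2\le\nu$. Lemmas 4 and 1(a) then give $M(w^{(T+1)})\approx_\nu\bar M$.

The expected number of anchors is $\sum_t1/s_t\le2\ln(T+1)+T/R=O(L)$. ∎

## 3 Analysis of the Linear Solves

At each new anchor we form and invert $N=M(u^{(t)})$, at cost $O(mn^{\omega-1})$. Up to scaling, the remaining systems in step $t$ have matrices
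$$X=M(w^{(t)})\quad\text{or}\quad X=M\big(\tfrac12(w^{(t)}+u^{(t)})\big).\tag{7}$$
By convexity, both satisfy $D(X,\bar M)\le\Delta_t$.

Let $x$ solve $Xx=f$. We say that $\tilde x$ has *relative error* $\delta$ if $\|\tilde x-x\|_X\le\delta\|x\|_X$. Since $\nu N\preceq X\preceq N/\nu$, the test
$$\|X\tilde x-f\|_{N^{-1}}\le\nu^{15}\|f\|_{N^{-1}}\tag{8}$$
certifies relative error $\nu^{14}$. It is passed once the relative error is at most $\nu^{16}$.

**Lemma 6 (Inexact Solves).** *Let $w,u\in[\nu,1]^m$, and solve the systems in step 2 of Estimate to relative error $\nu^{14}$. With probability at least $1-\nu^2$, the output $\tilde v$ satisfies $\tilde v\approx_{\nu^7/2}v$, where $v$ is the exact output for the same Gaussians.*

The proof is in Appendix B. The maps $g_i$ are 1-Lipschitz on the logarithmic scale, so this error uses only half the tolerance in step 3 of Algorithm 1. For the analysis, replace $\tilde v$ by $v$ whenever the conclusion of Lemma 6 fails. Lemma 2 applies to this modified process, and it agrees with the actual process except with probability $T\nu^2\le\nu$.

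**Lemma 7 (Cost of One Solve).** *Let $X,N,\bar M\succ0$ and $\Delta=D(X,\bar M)+D(N,\bar M)$. Conjugate gradients for $X$, preconditioned by $N$, reaches relative error $\delta\le1/2$ in $O(\Delta+\log(1/\delta))$ iterations.*

*Proof.* Change basis so that $\bar M=I$. Let $\mu_j$ be the eigenvalues of $N^{-1}X$. Let $e^{\alpha_j}$ and $e^{\beta_j}$ be the eigenvalues of $N^{-1}$ and $X$, each in decreasing order. Horn's inequality says that $(\ln\mu_j)_j$ is majorized by $(\alpha_j+\beta_j)_j$ [Bha97, Chapter III]. Apply the convex function $s\mapsto(|s|-2)_+$ and use (2):
$$\sum_j(|\ln\mu_j|-2)_+\le\sum_j(|\alpha_j|-1)_++\sum_j(|\beta_j|-1)_+\le\Delta.$$
Let $J=\{j:|\ln\mu_j|>3\}$. Then $|J|\le\Delta$ and $\sum_{j\in J}(3+|\ln\mu_j|)\le6\Delta$. Consider the polynomial
$$P(x)=(1-e^{-3}x)^k\prod_{j\in J}(1-x/\mu_j).$$
It satisfies $P(0)=1$ and vanishes at $\mu_j$ for $j\in J$. On $[e^{-3},e^3]$, its absolute value is at most $\exp(6\Delta-e^{-6}k)$. Started at zero, conjugate gradients has relative error at most $\max_j|P(\mu_j)|$ after $\deg P$ iterations. Take $k=\lceil e^6(6\Delta+\ln(1/\delta))\rceil$. ∎

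### 3.1 Proof of Main Theorem

*Proof of Theorem 1.* We show how to solve any exponent $r$. Run Algorithm 1 with the response (3) and floor $b=\nu\mathbf 1$. Let $\bar w$ minimize $F_r$ over $[\nu,1]^m$. By Lemma 1(a)–(c), $\bar M\approx_{\sqrt{3m\nu}}M^*_r$. By Lemma 2, the matrix $M(w^{(T+1)})$ therefore solves exponent $r$. The run uses $O(L)$ leverage score computations in expectation and $60T=O((r+1)L)$ solves.

Solve the systems (7) by conjugate gradients, preconditioned by $N$, until (8) holds. An iteration costs $O(\operatorname{nnz}(A)+n^2)$. By Lemmas 7 and 2, the expected total number of iterations is
$$O\Big(\mathbb E\sum_t(\Delta_t+L)\Big)=O(nL+(r+1)L^2).$$
Including the anchors, the expected runtime is
$$O\big(mn^2L+(r+1)(\operatorname{nnz}(A)+n^2)L^2\big).\tag{9}$$
Take $r=p/2-1$. By Lemma 1(d), one more leverage score computation gives the weights. ∎

## 4 An Algorithm Using Fast Matrix Multiplication

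The $O(nL)$ sequential conjugate gradient iterations above are too costly for Theorem 2. We instead arrange that the systems have no small eigenvalues and few large ones. To do so we raise the exponent gradually, using a lemma that also serves Sections 5 and 6.

**Lemma 8 (Warm Start).** *Let $\lambda\le r'\le r\le p/2-1$, and let $X$ solve exponent $r'$. Put $w^0_i=[(a_i^\top X^{-1}a_i)^{r'}]_\nu$ and normalize at $w^0$. Then $\|a_i\|^2\le2$ for all $i$, and every $w>0$ satisfies*
$$-F_r(w)\le\operatorname{tr}M(w)-n-\psi_r(w)\le-F_r(w^0)+6n\lambda/r'.$$
*In particular, $\Gamma_r(w^0)\le6n\lambda/r'$.*

*Proof.* Let $w'=w^*_{r'}$. Since $r'\eta\le1/(r+1)$, we have $w^0\approx_{1/(r+1)}[w']_\nu\ge w'$. Hence
$$\|a_i\|^2=\tau_i(w^0)\le e^{1/(r+1)}\tau_i(w')\le2.$$
By (1), we get
$$\sum_i\tau_i(w^0)^{r+1}\le e\sum_i\tau_i(w')^{r'+1}=en$$
and
$$F_r(w^0)=\psi_r(w^0)\le\sum_iw_i^0\le e^{1/r'}(nm^{1/r'}+m\nu)\le n+\frac{2n\lambda+1}{r'}.$$
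The first claimed inequality is $\ln\det M\le\operatorname{tr}M-n$. For the second, Young's inequality gives
$$\operatorname{tr}M(w)-\psi_r(w)\le\frac1{r+1}\sum_i\tau_i(w^0)^{r+1}\le\frac{en}{r'}.$$
Add the bound on $F_r(w^0)$, and use $2n\lambda+1+en\le6n\lambda$. ∎

**Fact 1** ([DS25, Theorems 3 and 29]). *Let $B\in\mathbb R^{m\times n}$ have rank $n$ and condition number $\kappa$. Suppose all but its $k$ largest singular values are within a constant factor of the smallest. Then, with high probability, a system in $B^\top B$ can be solved to relative error $\delta$ in time $(mn+k^\omega)\operatorname{polylog}(m\kappa/\delta)$.*

That solver takes as input $k$ and factor-two estimates of three spectral parameters of $B$. In our use, the squared singular values lie in $[1/2,1/\nu]$, so there are $\widetilde O(1)$ candidate estimates. We try $k=1,2,4,\dots$, run each candidate $O(L)$ times within the stated time bound, and stop when (8) holds.

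*Proof of Theorem 2.* An exponent $r\le2\lambda$ can be solved as in Section 3.1 with direct solves, in time $\widetilde O(mn^{\omega-1})$. It therefore suffices to pass from exponent $r/2\ge\lambda$ to exponent $r$ in time $\widetilde O(mn^{\omega-1}+rmn)$.

*The rounds.* Lemma 8 gives $w^0\in[\nu,1]^m$ with $\Gamma(w^0)\le G:=12n\lambda/r$. Given $w^j$, run Algorithm 1 with the response (3) and floor $b=[w^j/2]_\nu$. If its output is $w$, set $w^{j+1}=h(\tau(w))$.

Let $\bar w$ minimize $F$ over $\prod_i[b_i,1]$. This box contains both $w^j$ and $\frac12(w^j+[w^*]_\nu)$. So $\Gamma(\bar w)\le\Gamma(w^j)$, and by convexity $\Gamma(\bar w)\le\frac12\Gamma(w^j)+m\nu$. Lemma 2 gives $w^{j+1}\approx_{r\nu}\bar w$. Also $|\partial F/\partial\ln w_i|\le1$ on $(0,1]^m$. Therefore
$$\Gamma(w^{j+1})\le\tfrac12\Gamma(w^j)+mp\nu.$$
All these gaps stay below $G+1$. By Lemma 1(a) and (b), $O(L)$ rounds solve exponent $r$.

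*The cost of a round.* Normalize at $w^j$. Because of the floor, every matrix $X$ in (7) satisfies $\frac12I\preceq X\preceq I/\nu$. By (2), for any $Y,Y'\succ0$, at most $D(Y,Y')$ eigenvalues of $Y'^{-1}Y$ lie outside $[e^{-2},e^2]$. With Lemma 1(b), this shows that the chain
$$X\preceq e^2\bar M\preceq e^4M^*\preceq e^6I$$
holds on a subspace of codimension at most $k_t=\min\{n,\lceil\Delta_t+2G+2\rceil\}$. Thus Fact 1 applies with $k=k_t$. By Lemma 2,
$$\mathbb E\sum_tk_t^\omega\le n^{\omega-1}\,\mathbb E\sum_tk_t=O\big(n^{\omega-1}(nL+TG+T)\big)=\widetilde O(n^\omega+rn^{\omega-1}).$$
The anchors cost $\widetilde O(mn^{\omega-1})$, and the remaining work is $\widetilde O(rmn)$. ∎

## 5 An Accelerated Algorithm

Let $C_0$ be a large absolute constant, fixed before $C$, and put $r_0=C_0n\lambda$. The argument for (9) shows that Algorithm 1 costs $\widetilde O(mn^2)$ for any response of elasticity $O(r_0)$, provided each $g_i$ can be evaluated in time $\widetilde O(1)$. We use one such run as the gradient oracle for a dual problem with condition number $O(r/r_0)$.

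*Proof of Theorem 3.* By (9), an exponent $r\le2r_0$ can be solved in time $\widetilde O(mn^2)$. It therefore suffices to pass from exponent $r/2\ge r_0$ to exponent $r$ in time $\widetilde O(mn^2\sqrt{r/n})$.

Apply Lemma 8 and normalize at $w^0$. Put $\theta=r_0/r\le\frac12$ and $G=12n\lambda/r=12\theta/C_0$. Let $\bar w$ minimize $F$ over $[\nu,1]^m$, and put $\bar Q=M(\bar w)^{-1}$. Both $w^0$ and $\bar w$ have gap at most $G$, so Lemma 1 gives $\bar Q\approx_{2\sqrt{3G}}I$.

*The dual function.* Let $\varphi:\mathbb R\to\mathbb R$ be the $C^2$ function that equals $-\ln$ on $[\frac12,2]$ and is quadratic on each side of this interval. Then $\frac14\le\varphi''\le4$. Let $\mathcal W=\{w\in[\nu,1]^m:M(w)\preceq2I\}$. For symmetric $Q$, define
$$H(Q)=(1-\theta)(\operatorname{tr}\varphi(Q)-n)+\max_{w\in\mathcal W}\big\{(1-\theta)\langle Q,M(w)\rangle+\theta\ln\det M(w)-\psi(w)\big\}.$$
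The maximizer $w_Q$ is unique, and $\nabla H(Q)=(1-\theta)(\varphi'(Q)+M(w_Q))$.

In the Frobenius norm, $-\ln\det$ is $\frac14$-strongly convex on $\{0\prec X\preceq2I\}$. Adding the optimality conditions for $w_Q$ and $w_{Q'}$ gives
$$\tfrac\theta4\|M(w_Q)-M(w_{Q'})\|_F^2\le(1-\theta)\langle Q-Q',M(w_Q)-M(w_{Q'})\rangle.$$
So $Q\mapsto M(w_Q)$ is $(4/\theta)$-Lipschitz. The function $\operatorname{tr}\varphi$ is $\frac14$-strongly convex and $4$-smooth. Hence $H$ is $\frac18$-strongly convex and $\Lambda$-smooth, with $\Lambda=6/\theta$.

At $Q=\bar Q$, the expression in braces has gradient $-\nabla F(\bar w)$ at the point $\bar w\in\mathcal W$. Therefore $w_{\bar Q}=\bar w$, $\nabla H(\bar Q)=0$ and $H(\bar Q)=-F(\bar w)$. By $\ln\det M\le\operatorname{tr}M-n$ and Lemma 8,
$$H(I)\le-F(w^0)+G\le H(\bar Q)+G.$$

*The outer iteration.* Put $\beta=(8\Lambda)^{-1/2}$ and start from $Y=Z=I$. Nesterov's method performs the updates
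$$Q=\frac{Y+\beta Z}{1+\beta},\qquad Y^+=Q-\frac{\nabla H(Q)}\Lambda,\qquad Z^+=(1-\beta)Z+\beta\big(Q-8\nabla H(Q)\big).$$
For every pair $(Y,Z)$, the potential
$$V=H(Y)-H(\bar Q)+\tfrac1{16}\|Z-\bar Q\|_F^2$$
satisfies $V^+\le(1-\beta)V$ [dST21, Chapter 4]. Initially $V\le2G$. We also have
$$\|Y-\bar Q\|_F\le4\sqrt V,\qquad\|Z-\bar Q\|_F\le4\sqrt V,\qquad\|\nabla H(Y)\|_F\le\sqrt{2\Lambda V}.\tag{10}$$
A gradient error of norm $\delta\le1$ moves $Y^+$ by $\delta/\Lambda$ and $Z^+$ by $8\beta\delta$. If $V\le1$, then smoothness and (10), applied at $(Y^+,Z^+)$, show that $V^+$ grows by $O(\delta)$.

*The gradient oracle.* Suppose $V\le3G$. By (10), $\|Q-\bar Q\|_F\le4\sqrt V$ and
$$\|\nabla H(Q)\|_F\le\sqrt{2\Lambda V}+8\Lambda\beta\sqrt V=O(\sqrt{G/\theta})=O(C_0^{-1/2}).$$
For large $C_0$, this gives $Q\approx_{0.1}I$, then $\varphi'(Q)=-Q^{-1}$, and then $M(w_Q)\approx_{0.1}I$. So the constraint $M(w)\preceq2I$ is slack at $w_Q$.

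Put $c_i=(1-\theta)a_i^\top Qa_i$. The optimality conditions now read
$$(w_Q)_i=\big[(c_i+\theta\tau_i(w_Q))^r\big]_\nu.$$
Moreover, $\tau_i(w_Q)\le2e^{0.2}c_i\le3c_i$. Hence $w_Q$ is a fixed point of the response
$$h_i(t)=\big[(c_i+\theta\min\{t,3c_i\})^r\big]_\nu.$$
The slope of $\ln h_i$ as a function of $\ln t$ is at most $3r\theta$. So this response has elasticity $3r_0\le p$.

To evaluate $g_i(v)$ within half the tolerance of Algorithm 1, solve $th_i(t)=v$ by $O(L)$ bisection steps on $\ln t\in[\ln v,\ln v+L]$. By Lemma 2, Algorithm 1 finds a matrix $\approx_\nu M(w_Q)$ in time $\widetilde O(mn^2)$. This gives $\nabla H(Q)$ with error $O(\sqrt n\,\nu)$.

*Conclusion.* Note that $G\ge1/p$. By induction, after $j$ outer steps,
$$V\le2G(1-\beta)^j+O(\sqrt n\,\nu/\beta)\le3G.$$
After $O(L/\beta)=\widetilde O(\sqrt{r/n})$ steps, (10) gives $Y\approx_{\eta/2}\bar Q$. Since $M(\bar w)\approx_{\sqrt{3m\nu}}M^*$, the matrix $Y^{-1}$ solves exponent $r$. ∎

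## 6 An Algorithm with Polylogarithmic Dependence on $p$

Solving exponent $r_0$ already determines $M_r^*$ up to a constant factor for every $r\ge r_0$. From there, each linear program shrinks the gap by a constant factor.

**Fact 2** ([BLL+21, Theorem 1.1]). *Consider a feasible linear program with $m'$ variables in $[0,1]$ and $n'$ equality constraints. Let all its coefficients be at most $U\ge1$ in absolute value. In time $\widetilde O((m'n'+n'^{5/2})\log(U/\delta))$, one can find, with high probability, a point of $[0,1]^{m'}$ that violates each equation by at most $\delta$ and whose cost is at most the optimum plus $\delta$.*

Repeating $O(L)$ times and keeping the cheapest nearly feasible output makes the failure probability at most $\nu$.

*Proof of Theorem 4.* Let $r=p/2-1$. By (9), we may assume $r>r_0$. Solve exponent $r_0$ in time $\widetilde O(mn^2)$, apply Lemma 8, and normalize at $w^0$. Then $\Gamma(w^0)\le6/C_0$. By Lemma 1, for large $C_0$, every $w$ with $\Gamma(w)\le7/C_0$ has $M(w)\approx_{0.1}I$. This includes $w^*$.

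Given such a $w\in(0,1]^m$, we will find $w^+\in(0,1]^m$ with
$$\Gamma(w^+)\le\tfrac{15}{16}\Gamma(w)+O(m^2\nu).\tag{11}$$
Starting from $w^0$, the gap then stays below $7/C_0$, and $O(L)$ repetitions solve exponent $r$.

*A model of the objective.* For $-w/2\le d\le1-w$, define
$$P(d)=-\langle\tau(w),d\rangle+\psi(w+d)-\psi(w)+3\|M(d)\|_F^2.$$
The second derivative of $-\ln\det$ at $X$ in direction $E$ is $\|X^{-1/2}EX^{-1/2}\|_F^2$. On the segment from $w$ to $w+d$, we have $M\succeq\frac12e^{-0.1}I$. So Taylor's theorem gives
$$F(w+d)\le F(w)+P(d).\tag{12}$$
On the segment from $w$ to $w^*$, we have $M\preceq e^{0.1}I$. With $d^*=w^*-w$, Taylor's theorem gives
$$-\Gamma(w)\ge-\langle\tau(w),d^*\rangle+\psi(w^*)-\psi(w)+\tfrac38\|M(d^*)\|_F^2.$$
The step $d^*/8$ is feasible, and convexity of $\psi$ yields $P(d^*/8)\le-\Gamma(w)/8$.

*Making the model separable.* Put $n'=\min\{m,n^2\}$ and define $B\in\mathbb R^{n'\times m}$ as follows. If $m\ge n^2$, its columns are $\operatorname{vec}(a_ia_i^\top)$. Otherwise, it is a Cholesky factor with $B^\top B=((a_i^\top a_j)^2)_{ij}+\nu I$. Computing $B$ costs $O(mn^2+n'^{5/2})$. Its entries are at most 3 in absolute value, and for $\|d\|_\infty\le1$,
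$$\|M(d)\|_F^2\le\|Bd\|^2\le\|M(d)\|_F^2+m\nu.$$
Introduce $y=Bd\in[-3m,3m]^{n'}$, and replace $\|M(d)\|_F^2$ by $\|y\|^2$. The model becomes a sum of at most $2m$ functions, one for each coordinate of $(d,y)$. Each such function $f$ is convex and $O(m)$-Lipschitz on an interval containing $0$, and $f(0)=0$.

*Making the model piecewise linear.* Let $J=\lceil\log_2(3m/\nu)\rceil$. Let $\hat f\ge f$ interpolate $f$ linearly at $0$ and at the nodes $a/2^l$, where $a$ is an endpoint of the interval and $0\le l\le J$. We claim that
$$\hat f(x/2)\le f(x)/2+O(m\nu).$$
If $|x|\le2\nu$, this follows from the Lipschitz bound. Otherwise some node $z$ lies between $x/2$ and $x$, and convexity gives $\hat f(x/2)\le\frac x{2z}f(z)\le\frac12f(x)$. Consequently, the interpolated model has value at most $-\Gamma(w)/16+O(m^2\nu)$ at $d^*/16$.

*The linear program.* Give each linear piece a variable in $[0,1]$. Write each coordinate of $(d,y)$ as its left endpoint plus the sum of its variables, weighted by the lengths of the pieces. Its cost is the value of $f$ at the left endpoint plus the same sum, weighted by the increments of $f$. By convexity, this cost is at least $\hat f$, with equality when the pieces are filled from left to right.

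Together with $y=Bd$, this is a linear program with $O(mL)$ variables, $n'$ equations and coefficients $O(m^2)$. Apply Fact 2 with $\delta=\nu$. An error of $\nu$ in each equation changes $\|y\|^2$ by $O(m^2\nu)$. We therefore obtain a feasible step $d$ with $P(d)\le-\Gamma(w)/16+O(m^2\nu)$. By (12), $w^+=w+d$ satisfies (11).

Each repetition costs $\widetilde O(mn^2+n'^{5/2})$, which proves the theorem. ∎

## Appendix A: From the Objective to Lewis Weights

*Proof of Lemma 1.* (a) Apply the first inequality in (2) to each eigenvalue of $Y^{-1}X$.

(b) Since $\nabla\psi(w^*)=\tau(w^*)$, we have
$$\Gamma(w)=D(M(w),M^*)+\psi(w)-\psi(w^*)-\langle\nabla\psi(w^*),w-w^*\rangle.$$
The claim follows from convexity of $\psi$.

(c) Raising coordinates of $w^*$ to $\nu$ does not decrease the determinant. It raises $\psi$ by at most $\nu$ per coordinate.

(d) We have $(a_i^\top X^{-1}a_i)^{p/2}\approx_{p\eta/2}\ell_i$, and $p\eta/2\le\epsilon/2$. ∎

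*Proof of Corollary 1.* Take $r=4\lambda/\epsilon$ and $p=2r+2$. Theorem 3 or Theorem 4, run with accuracy $\epsilon/16$, gives a vector $\hat w=\hat\ell^{\,r/(r+1)}\approx_{\epsilon/8}w_r^*$. Put $w=n\hat w/\sum_i\hat w_i$. By (1),
$$\tau_i(w)\le e^{\epsilon/4}m^{1/r}\le e^{\epsilon/2}\le1+\epsilon.\qquad∎$$

## Appendix B: Inexact Linear Solves

*Proof of Lemma 6.* Put $y_i=Y_i/\sqrt{\tau_i(w)}$ and $z_i=Z_i/\sqrt{\tau_i(u)}$. Each of these $2m$ vectors is a standard Gaussian, so it has length below $\nu^3$ with probability at most $\nu^3$. The sum $\sum_j(\|x_j\|_M^2+\|x_j'\|_N^2)$ has mean $40n$. Hence, except with probability $2m\nu^3+40n\nu^4\le\nu^2$, all the lengths are at least $\nu^3$ and the sum is at most $\nu^{-4}$.

Assume this event. By Cauchy–Schwarz,
$$|a_i^\top(\tilde x_j-x_j)|\le\sqrt{\tau_i(w)}\,\nu^{14}\|x_j\|_M.$$
Since $N\preceq M+N\preceq(2/\nu)N$, we likewise have
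$$|a_i^\top(\tilde x_j'-x_j')|\le\sqrt{\tau_i(u)}\,\nu^{14}\sqrt{2/\nu}\,\|x_j'\|_N.$$
Thus each $y_i$ and $z_i$ moves by at most $\nu^{11}$, which is at most $\nu^8$ times its length. The logarithms of the lengths, and the angle between $y_i$ and $z_i$, therefore change by $O(\nu^8)$. Since $1-\frac2{19}S_i\ge\frac{17}{19}$, formula (4) shows that $\ln v_i$ changes by $O(\nu^8)\le\nu^7/2$. ∎
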